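\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\def\T{\mathbb T}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cS{\mathcal S}
\def\cI{\mathcal I}
\def\hc{H^\infty+C}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Shortest curves of shift-invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi,\psi$ be invertible in $L^\infty$. A geodesic of the Grassmann manifold of $L^2$ joins $\varphi H^2$ to $\psi H^2$ only when a certain Toeplitz operator and its adjoint are injective. We prove that, inside the set of shift-invariant subspaces, a minimal geodesic always exists. We give a formula for its length, and sharp bounds in terms of the distance between the two projections and of Toeplitz kernels in $H^p$. Shortest curves also exist in each connected component of the lattice of shift-invariant subspaces of $H^2$.
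\end{abstract}

\section{Introduction}

Let $H^2\subset L^2$ be the Hardy space of the unit circle $\T$. The closed subspaces of $L^2$, identified with their orthogonal projections, form the Grassmann manifold $Gr$, in which lengths are measured with the operator norm. Every invertible $\varphi\in L^\infty$ gives a shift-invariant subspace $\varphi H^2$, with projection $P_\varphi$. We write $\cS$ for the set of these subspaces. Our subject is the existence of shortest curves between points of $\cS$.

Andruchow, Chiumiento and Larotonda \cite[Thm. 3.4]{acl} proved that a minimal geodesic of $Gr$ joins $P_\varphi$ to $P_\psi$ exactly when the Toeplitz operators $T_{\varphi/\psi}$ and $T_{\psi/\varphi}$ are both injective. Their theorem gives no curve in the remaining cases, and the curve that it does give leaves $\cS$ at once (Proposition \ref{leaves}). We remove both limitations by solving the problem inside $\cS$. For \emph{all} invertible $\varphi,\psi$ there is $f\in L^\infty$ such that
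$$
t\mapsto e^{tf}\varphi H^2,\qquad t\in[0,1],
$$
is shortest among the continuous curves of shift-invariant subspaces from $\varphi H^2$ to $\psi H^2$ (Theorem \ref{main}). Its length is
$$
\rho(\varphi,\psi)=\min\{\,\|g\|_\infty : g\in L^\infty,\ e^g\varphi H^2=\psi H^2\,\}.
$$
So the conclusion of the Hopf--Rinow theorem holds in $\cS$, even for pairs of points between which $Gr$ has no shortest curve of any kind (Example \ref{powers}). Toeplitz kernels no longer obstruct existence. Instead they bound the length from below: a nontrivial kernel in $H^p$ forces $\rho>\pi(1-1/p)$, and this constant is optimal for each $p$.

The geodesics of Grassmann manifolds were described in \cite{pr,cpr}, and the criterion for two subspaces to be joined by one is in \cite{a}. Brown \cite{brown} determined the rectifiable distance, and decided when it is attained. After \cite{acl}, subspaces given by zero sets were treated in \cite{acv}. In all these works the curves are free to move in the whole Grassmann manifold. The norm topology on invariant subspaces goes back to Douglas and Pearcy \cite{dp}. For the shift it is tied to the paths of functions studied by Nicolau and Su\'arez \cite{ns} (see also \cite{hx}). Those results concern connectedness, and we know of no earlier existence theorem for shortest curves of shift-invariant subspaces.

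Several of our tools are borrowed. Weak compactness was used to produce minimal curves in homogeneous spaces of unitary groups in \cite{dmr}. The stability of polynomially convex constraints under limits of bounded analytic functions is familiar in $H^\infty$ optimization \cite{hm}. Passing from a Toeplitz kernel to an analytic function with prescribed argument is standard \cite{mp}, and the sector argument that we then apply is of the type found in \cite{nn}. We do not offer a new characterization of injective Toeplitz operators.

Section 2 collects known facts. Section 3 contains the main theorem, the exact range of $\rho$ in terms of $\|P_\varphi-P_\psi\|$, and the bounds from Toeplitz kernels. In Section 4 we compute $\rho$ on the restricted Grassmannian and obtain a converse to a norm inequality of \cite{acl}. Section 5 treats curves that must stay among the invariant subspaces of $H^2$. A different compactness argument shows that shortest curves exist there whenever the endpoints can be connected at all (Theorem \ref{inner}).

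\section{Background}

Our references for Hardy spaces are \cite{douglas,garnett,peller}. The identity function on $\T$, or on the disk $\D$, is written $z$, and $G(B)$ is the group of invertible elements of an algebra $B$. Each $\varphi\in G(L^\infty)$ is a unimodular function times an element of $G(H^\infty)$, and
$$
\varphi H^2=\psi H^2\iff \psi/\varphi\in G(H^\infty).
$$
A closed subspace invariant under the shift $M_z$ either belongs to $\cS$ or equals $\chi_RL^2$ for a measurable set $R\subset\T$. The nonzero invariant subspaces of $H^2$ are those of the form $\theta H^2$ with $\theta$ inner.

Runge's theorem on polynomial approximation gives the following.

\begin{lem}\label{runge}
Let $B$ be a closed unital subalgebra of $L^\infty$, and let $K\subset\C$ be compact with connected complement. If $g\in B$ takes values in $K$ a.e. and $F$ is holomorphic near $K$, then $F\circ g\in B$.
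\end{lem}

For $0<r<\pi$ put $K_r=\{e^\zeta:|\zeta|\le r\}$. This is a closed Jordan domain which misses $(-\infty,0]$. Taking for $F$ the principal logarithm, we get, for $g\in L^\infty$,
\begin{equation}\label{log}
\|g\|_\infty<\pi\ \text{ and }\ e^g\in B\quad\Longrightarrow\quad g\in B.
\end{equation}

\medskip
\noindent\textbf{Toeplitz and Hankel operators.}
Let $P_+$ be the projection onto $H^2$ and $P_-=1-P_+$. For $x\in H^2$, set $T_wx=P_+(wx)$ and $H_wx=P_-(wx)$. Nehari's theorem says that $\|H_w\|=\min_{h\in H^\infty}\|w-h\|_\infty$. Coburn's lemma says that, for $w\ne0$, one of $T_w$, $T_w^*$ is injective. If $u$ is unimodular, then $T_u^*T_u+H_u^*H_u=1$. The next lemma is a form of the Widom--Devinatz criterion.

\begin{lem}\label{gap}
Let $\varphi,\psi\in G(L^\infty)$ and $s=\|P_\varphi-P_\psi\|$.
\begin{itemize}
\item[i)] $s=\max\big\{\min_{h\in H^\infty}\|1-h\psi/\varphi\|_\infty,\ \min_{h\in H^\infty}\|1-h\varphi/\psi\|_\infty\big\}$.
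\item[ii)] $s<1$ if and only if $T_{\varphi/\psi}$ is invertible. In that case there is $h\in G(H^\infty)$ with $\|1-h\psi/\varphi\|_\infty\le s$.
\end{itemize}
\end{lem}
\begin{proof}
Factors in $G(H^\infty)$ affect none of the statements, so let $\varphi,\psi$ be unimodular and put $u=\varphi\ov\psi$. Then
$$
s=\max\{\|(1-P_\psi)P_\varphi\|,\|(1-P_\varphi)P_\psi\|\}=\max\{\|H_u\|,\|H_{\ov u}\|\},
$$
and $i)$ is Nehari's theorem. Moreover, $s<1$ means that $T_u$ and $T_u^*$ are both bounded below. Suppose this holds, and let $h_1,h_2$ attain the two minima. The product $h_1h_2=(h_1\ov u)(h_2u)$ takes values in
$$
\{\zeta:(1-s)^2\le|\zeta|\le(1+s)^2,\ |\arg\zeta|\le2\arcsin s\}.
$$
This set omits $0$ and has connected complement. By Lemma \ref{runge}, $1/(h_1h_2)\in H^\infty$, so $h_1\in G(H^\infty)$.
\end{proof}

For an invertible operator $T$ we put $\gamma(T)=\|T^{-1}\|^{-1}$. Since $\gamma(T)=\gamma(T^*)$, the proof above shows that, if $u$ is unimodular and $T_u$ is invertible,
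\begin{equation}\label{gamma}
\gamma(T_u)^2=1-\|P_u-P_+\|^2.
\end{equation}

\medskip
\noindent\textbf{The Grassmann manifold.}
The length $L(\alpha)$ of a continuous curve $\alpha:[0,1]\to Gr$ is the supremum of $\sum\|\alpha(t_j)-\alpha(t_{j-1})\|$ over all partitions. It equals $\int\|\dot\alpha\|$ when $\alpha$ is piecewise $C^1$. The infimum of the lengths of curves from $P$ to $Q$ is $d_{Gr}(P,Q)$. The geodesics of $Gr$ are the curves $e^{itX}Pe^{-itX}$, with $X=X^*$ co-diagonal with respect to $P$.

\begin{teo}\label{known}
Let $P,Q\in Gr$ have infinite rank and corank. Put $m=\dim(\ran P\cap\ker Q)$ and $m'=\dim(\ker P\cap\ran Q)$.
\begin{itemize}
\item[i)] \cite{pr,brown} If $\|P-Q\|<1$, then $d_{Gr}(P,Q)=\arcsin\|P-Q\|$. Otherwise $d_{Gr}(P,Q)\ge\pi/2$.
\item[ii)] \cite{a} If $m=m'$, a minimal geodesic of length at most $\pi/2$ joins $P$ to $Q$.
\item[iii)] \cite{brown} If $d_{Gr}(P,Q)\ne\pi/2$, a shortest curve joins $P$ to $Q$. If $d_{Gr}(P,Q)=\pi/2$, there is one if and only if $m=m'$.
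\end{itemize}
\end{teo}

\section{The space of shift-invariant subspaces}

We begin with what $Gr$ can and cannot provide. The first result applies Brown's theorem to the setting of \cite{acl}.

\begin{prop}\label{ambient}
Let $\varphi,\psi\in G(L^\infty)$ and $T=T_{\varphi/\psi}$. There is a shortest curve in $Gr$ from $P_\varphi$ to $P_\psi$ if and only if $T$ has closed range or $\ker T=\ker T^*=\{0\}$.
\end{prop}
\begin{proof}
Take $\varphi,\psi$ unimodular, $P=P_\varphi$ and $Q=P_\psi$. Up to unitaries, $T$ is the operator $QP:\ran P\to\ran Q$, so $m=\dim\ker T$ and $m'=\dim\ker T^*$. If both vanish, use Theorem \ref{known} $ii)$. Otherwise $m\neq m'$ by Coburn's lemma, and $\|P-Q\|=1$. By Theorem \ref{known}, it suffices to show that $d_{Gr}(P,Q)=\pi/2$ exactly when $\ran T$ is not closed. Let $0<\epsilon<1/2$.

Suppose $d_{Gr}(P,Q)=\pi/2$. On a curve from $P$ to $Q$ of length less than $\pi/2+\epsilon$, let $Q'$ be the point at arc length $\pi/2-\epsilon$. Then $\|P-Q'\|<1$ and $\|Q'-Q\|<2\epsilon$. Hence $QQ'P:\ran P\to\ran Q$ is invertible and lies within $2\epsilon$ of $QP$. A semi-Fredholm operator of nonzero index is not a limit of invertible operators, so $\ran T$ is not closed.

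Conversely, suppose $\ran T$ is not closed. On the generic part of the pair, Halmos' model \cite{halmos} reads
$$
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}\cos^2Z&\cos Z\sin Z\\ \cos Z\sin Z&\sin^2Z\end{pmatrix},\qquad 0\le Z\le\pi/2,
$$
where $\cos Z$ is injective and its range is not closed. So the spectral subspace of $Z$ for $(\pi/2-\epsilon,\pi/2)$ has infinite dimension. Replacing $Z$ by $\pi/2$ on it gives a projection $Q'$ with $\|Q-Q'\|\le\sin\epsilon$, and the pair $P,Q'$ has $m=m'=\infty$. Therefore $d_{Gr}(P,Q)\le\pi/2+\epsilon$.
\end{proof}

\begin{prop}\label{leaves}
Let $\delta$ be a nonconstant geodesic of $Gr$ with $\delta(0)\in\cS$. Then $\delta(t)$ is shift-invariant for only finitely many $t\in[0,1]$.
\end{prop}
\begin{proof}
After conjugating by a unimodular function, $\delta(t)=e^{itX}P_+e^{-itX}$ with $X$ co-diagonal and $B=P_-XP_+\ne0$. The entire function $\Phi(t)=P_-e^{-itX}M_ze^{itX}P_+$ vanishes at a real $t$ exactly when $\delta(t)$ is invariant. If it has infinitely many zeros in $[0,1]$, then $\Phi\equiv0$.

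The equation $\Phi'(0)=0$ says that $BM_z=P_-M_zB$ on $H^2$. Thus $(\langle Bz^n,\ov z^{\,k}\rangle)_{n\ge0,k\ge1}$ is a Hankel matrix. Since $X^2$ is diagonal and $P_-M_zP_+=0$, the equation $\Phi''(0)=0$ says that $BP_+M_zB=0$. This means $\langle Bx,\ov z\rangle\,B1=0$ for all $x\in H^2$. So the first row or the first column of the Hankel matrix vanishes, and $B=0$, a contradiction.
\end{proof}

We now turn to $\cS$. The subspace $\chi_RL^2$ is at norm distance $1$ from every $uH^2$ with $u$ unimodular. This is clear if $R$ is null, and otherwise it follows from $P_u(u\ov z^{\,n}\chi_R)\to0$. Hence a continuous curve of shift-invariant subspaces which starts in $\cS$ stays in $\cS$.

Under multiplication of symbols, $\cS$ is the abelian group $G(L^\infty)/G(H^\infty)$, and its translations are isometries by Lemma \ref{gap}. A \emph{geodesic of $\cS$} is a translate of a one-parameter subgroup,
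$$
\delta(t)=P_{e^{tf}\varphi},\qquad f\in L^\infty.
$$
The name will be justified in the proof of Theorem \ref{main}, where we see that such a curve is minimal on every arc of length at most $\pi/2$. Adding an element of $H^\infty$ to $f$ does not change $\delta$. The curve is real analytic, because $\delta(t)=E_t(E_t+E_t^*-1)^{-1}$ for the idempotent $E_t=M_{e^{tf}}P_\varphi M_{e^{-tf}}$.

For $\varphi,\psi\in G(L^\infty)$ define
$$
\rho(\varphi,\psi)=\inf\{\,\|g\|_\infty:g\in L^\infty,\ e^g\varphi H^2=\psi H^2\,\}.
$$
This quantity depends only on the two subspaces, is symmetric, and satisfies the triangle inequality. If $\varphi,\psi$ are unimodular, the principal argument of $\psi\ov\varphi$ gives an admissible $g$ with $\|g\|_\infty\le\pi$. So $\rho\le\pi$ always.

\begin{lem}\label{upper}
Let $\varphi\in G(L^\infty)$, $\|k\|_\infty\le s<1$ and $0\le a\le b\le1$. There is a real constant $c$ such that
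$$
\|\Log(1+bk)-\Log(1+ak)+c\|_\infty\le\artanh(bs)-\artanh(as).
$$
Hence the right side bounds $\rho((1+ak)\varphi,(1+bk)\varphi)$. In particular, $\rho(\varphi,\psi)\le\artanh\|P_\varphi-P_\psi\|$ whenever $\|P_\varphi-P_\psi\|<1$.
\end{lem}
\begin{proof}
For $|k|\le s$ and $0\le t\le1$ we have
$$
s^2|1+tk|^2-|k+ts^2|^2=(s^2-|k|^2)(1-t^2s^2)\ge0.
$$
Therefore
$$
\left|\frac{k}{1+tk}+\frac{ts^2}{1-t^2s^2}\right|
=\frac{|k+ts^2|}{|1+tk|\,(1-t^2s^2)}\le\frac{s}{1-t^2s^2}.
$$
Integration over $[a,b]$ gives the first claim. For the last one, take $a=0$, $b=1$ and $1+k=h\psi/\varphi$, with $h$ as in Lemma \ref{gap} $ii)$.
\end{proof}

The admissible functions $g$ do not form a convex set, since a branch of the logarithm may be chosen separately at each point of $\T$. Thus a weak$^*$ limit of a minimizing sequence has no evident reason to be admissible. We take the limit of the analytic factors instead.

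\begin{lem}\label{attained}
The infimum defining $\rho(\varphi,\psi)$ is attained.
\end{lem}
\begin{proof}
Write $\rho=\rho(\varphi,\psi)$ and $w=\psi/\varphi$. If $\rho=\pi$, the principal argument used above attains it. Let $\rho<\pi$, and choose admissible $g_n$ with $\|g_n\|_\infty\to\rho$. Then $e^{g_n}=h_nw$ with $h_n\in G(H^\infty)$, and the functions $h_n$ and $1/h_n$ are uniformly bounded in $\D$. Along a subsequence, $h_n\to h$ locally uniformly in $\D$, and $h\in G(H^\infty)$.

For each $j\ge0$, the bounded sequence $h_n^j$ converges to $h^j$ locally uniformly in $\D$, and hence weak$^*$ in $L^\infty$. Multiplication by $w^j$ is weak$^*$ continuous. It follows that
$$
q(h_nw)\to q(hw)\quad\text{weak$^*$, for every polynomial } q.
$$
Fix $r\in(\rho,\pi)$. For large $n$, the function $h_nw$ takes values in $K_r$. By weak$^*$ lower semicontinuity of the norm,
$$
\|q(hw)\|_\infty\le\max_{K_r}|q|\quad\text{for every polynomial } q.
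$$
The complement of $K_r$ is connected, so for each $\zeta\notin K_r$ some polynomial has $|q(\zeta)|>\max_{K_r}|q|$. Thus the essential range of $hw$ lies in $K_r$, and $f=\Log(hw)$ satisfies $\|f\|_\infty\le r$. As $r$ was arbitrary, $\|f\|_\infty\le\rho$. Finally, $e^f\varphi H^2=h\psi H^2=\psi H^2$.
\end{proof}

We can now prove the main result. We use the convention $\artanh1=\infty$.

\begin{teo}\label{main}
Let $\varphi,\psi$ be any invertible functions in $L^\infty$, and put $s=\|P_\varphi-P_\psi\|$.
\begin{itemize}
\item[i)] There is a geodesic of $\cS$,
$$
\delta(t)=P_{e^{tf}\varphi},\qquad t\in[0,1],
$$
which joins $P_\varphi$ to $P_\psi$ and has minimal length among all continuous curves of shift-invariant subspaces with these endpoints. Its length is $\|f\|_\infty=\rho(\varphi,\psi)$.
\item[ii)] $\arcsin s\le\rho(\varphi,\psi)\le\min\{\pi,\artanh s\}$.
\item[iii)] If $\rho(\varphi,\psi)<\pi/2$, then $\delta$ is the only geodesic of $\cS$ of minimal length from $P_\varphi$ to $P_\psi$.
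\end{itemize}
\end{teo}
\begin{proof}
$i)$ For any $f\in L^\infty$, Lemma \ref{gap} $i)$ with $h=1$ gives
$$
\|P_{e^{tf}\varphi}-P_{e^{t'f}\varphi}\|\le e^{|t-t'|\,\|f\|_\infty}-1.
$$
So the geodesic with exponent $f$ has length at most $\|f\|_\infty$. With $f$ from Lemma \ref{attained}, it ends at $P_\psi$ and $L(\delta)\le\rho(\varphi,\psi)$.

Let $\alpha(t)=P_{\varphi_t}$ be any continuous curve in $\cS$ with the same endpoints, and let $0<\epsilon<1$. Choose a partition with $s_j=\|\alpha(t_j)-\alpha(t_{j-1})\|\le\epsilon$ for all $j$. By Lemma \ref{upper} and the convexity of $\artanh$,
\begin{equation}\label{chain}
\rho(\varphi,\psi)\le\sum_j\rho(\varphi_{t_{j-1}},\varphi_{t_j})\le\sum_j\artanh s_j\le\frac{\artanh\epsilon}{\epsilon}\,L(\alpha).
\end{equation}
Letting $\epsilon\to0$, we get $L(\alpha)\ge\rho(\varphi,\psi)$.

\smallskip\noindent
$ii)$ The upper bounds are already proved. By Theorem \ref{known} $i)$, we have $\arcsin s\le d_{Gr}(P_\varphi,P_\psi)\le L(\delta)$.

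\smallskip\noindent
$iii)$ We first show that
\begin{equation}\label{local}
\rho(\varphi,e^f\varphi)=\|H_f\|\quad\text{whenever }\|H_f\|\le\pi/2.
\end{equation}
By Nehari's theorem we may assume $\|f\|_\infty=\|H_f\|$. Suppose that an admissible $g$ has $\|g\|_\infty<\|f\|_\infty$. Then $\|g-f\|_\infty<\pi$ and $e^{g-f}\in H^\infty$, so $g-f\in H^\infty$ by (\ref{log}). This gives $\|g\|_\infty\ge\|H_f\|$, a contradiction.

Cutting a geodesic with arbitrary exponent $f$ into short arcs and applying (\ref{local}), we see that its length on $[0,1]$ is exactly $\|H_f\|$. Hence two minimal geodesics have exponents $f_1,f_2$ that can be chosen with $\|f_1\|_\infty=\|f_2\|_\infty=\rho(\varphi,\psi)$. If this number is less than $\pi/2$, then (\ref{log}) gives $f_1-f_2\in H^\infty$, and the two curves coincide.
\end{proof}

\subsection{On the length of the minimal geodesic}

A single family of symbols shows that parts $ii)$ and $iii)$ cannot be improved.

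\begin{ejem}\label{two}
Let $\sigma$ be a nonconstant element of $L^\infty$ with values $\pm1$. Let $\lambda=a+ib$ with $|b|\le\pi/2$, and take $\varphi=1$, $\psi=e^{\lambda\sigma}$. We claim that
$$
s=\frac{|\sinh\lambda|}{\cosh a},\qquad\rho(\varphi,\psi)=\min\{\pi,|\lambda|\}.
$$
Observe first that no $h\in H^\infty$ maps $\{\sigma=1\}$ and $\{\sigma=-1\}$ into two disjoint closed Jordan domains. Otherwise Lemma \ref{runge}, with $F$ locally constant, would put the real nonconstant function $\sigma$ in $H^\infty$.

The inequality $\|1-he^{\lambda\sigma}\|_\infty\le t$ asks $h$ to map $\{\sigma=\pm1\}$ into the disk with center $e^{\mp\lambda}$ and radius $te^{\mp a}$. These disks meet exactly when $|\sinh\lambda|\le t\cosh a$, and then a constant $h$ works. The same holds for $-\lambda$, so Lemma \ref{gap} gives the value of $s$.

Clearly $\rho\le\min\{\pi,|\lambda|\}$. Suppose $e^g=he^{\lambda\sigma}$ with $h\in H^\infty$ and $\|g\|_\infty<r<\min\{\pi,|\lambda|\}$. Then $h$ maps $\{\sigma=\pm1\}$ into $e^{\mp\lambda}K_r$. These two domains meet only if $|\lambda+i\pi n|\le r$ for some $n\in\Z$. That is impossible, since $|\lambda+i\pi n|\ge|\lambda|$. This proves the claim.

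For $\lambda=i\pi/2$, the exponents $\pm i\pi\sigma/2$ give two different minimal geodesics of length $\pi/2$ with the same endpoints.
\end{ejem}

\begin{coro}\label{range}
Every pair $(s,\rho)$ with $0\le s\le1$ and $\arcsin s\le\rho\le\min\{\pi,\artanh s\}$ occurs in Theorem \ref{main}. Moreover,
$$
d_{Gr}(P_\varphi,P_\psi)\le\rho(\varphi,\psi)\le\frac{\pi}{\arcsin(\tanh\pi)}\,d_{Gr}(P_\varphi,P_\psi),
$$
and the constant, which is $2.116\ldots$, is the best possible.
\end{coro}
\begin{proof}
In Example \ref{two}, $1-s^2=\cos^2b/\cosh^2a$. For fixed $s<1$, the solutions $\lambda$ with $a,b\ge0$ form an arc from $i\arcsin s$ to $\artanh s$. For $s=1$ they form the ray $b=\pi/2$. This proves the first assertion.

The function $x\mapsto\artanh(\sin x)$ is convex on $[0,\pi/2)$, so $\artanh s/\arcsin s$ increases with $s$. Thus $\min\{\pi,\artanh s\}/\arcsin s$ is largest at $s=\tanh\pi$. Since $d_{Gr}\ge\arcsin s$, the inequality follows. Equality holds for $\lambda=\pi$.
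\end{proof}

\subsection{Toeplitz kernels}

For $w\in L^\infty$ and $1<p\le\infty$, let $N^p(w)=\{g\in H^p:wg\in\ov{zH^p}\}$. Note that $N^2(w)=\ker T_w$.

\begin{teo}\label{kernels}
Let $\varphi,\psi\in G(L^\infty)$, and suppose that $N^p(\varphi/\psi)$ or $N^p(\psi/\varphi)$ is nontrivial.
\begin{itemize}
\item[i)] If $1<p<\infty$, then $\rho(\varphi,\psi)>\pi(1-1/p)$.
\item[ii)] If $p=\infty$, then $\rho(\varphi,\psi)=\pi$.
\end{itemize}
In particular, $\rho(\varphi,\psi)\le\pi/2$ implies that a minimal geodesic of $Gr$ joins $P_\varphi$ to $P_\psi$.
\end{teo}
\begin{proof}
Part $ii)$ follows from $i)$ on letting $p\to\infty$. The last assertion follows from the case $p=2$ and \cite[Thm. 3.4]{acl}.

For $i)$, by symmetry we may assume $(\varphi/\psi)g=\ov{zk}$ with nonzero $g,k\in H^p$. Suppose that $\rho(\varphi,\psi)\le\pi-\pi/p$. Lemma \ref{attained} gives $e^f=h\psi/\varphi$ with $h\in G(H^\infty)$ and $\|f\|_\infty\le\pi-\pi/p$. The function $F=zhgk\in H^{p/2}$ is not identically zero, and $F(0)=0$. On $\T$ it equals $e^f|k|^2$. Hence its boundary values avoid the open sector
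$$
\Omega=\{\zeta\ne0:|\arg(-\zeta)|<\pi/p\}.
$$
Let $V(\zeta)=\re\,(-\zeta)^{p/2}$ on $\Omega$, and $V=0$ elsewhere. Then $V$ is continuous and subharmonic on $\C$, positive on $\Omega$, and bounded by $|\zeta|^{p/2}$. The means of $V\circ F$ over the circles $|z|=r$ are nondecreasing in $r$. They tend to $0$ as $r\to1$ by dominated convergence, because the radial maximal function of $F$ lies in $L^{p/2}$. So $V\circ F\equiv0$, that is, $F(\D)\cap\Omega=\emptyset$. But $F(\D)$ is a neighborhood of $0$ by the open mapping theorem, a contradiction.
\end{proof}

\begin{ejem}\label{powers}
For $\beta>0$, let $u_\beta(e^{it})=e^{-i\beta t}$, $|t|<\pi$, and $g_\beta=(1+z)^{\beta-1}$. Then $u_\beta g_\beta=\ov{zg_\beta}$, and $g_\beta\in H^p$ exactly when $\beta>1-1/p$. Also $\rho(u_\beta,1)\le\pi\beta$. Theorem \ref{kernels} now gives
$$
\rho(u_\beta,1)=\pi\min\{\beta,1\},
$$
and shows that the constant $\pi(1-1/p)$ is optimal for every $p$.

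Take $u=u_{3/2}$. Then $\ker T_u\ne\{0\}$, so $T_{\ov u}$ is injective. The symbol $\ov u$ has a jump of size $2$ at $-1$, and the norm of a Hankel operator is at least half of any jump of its symbol \cite[Ch. 1]{peller}. So $\|H_{\ov u}\|=1$, and $T_{\ov u}$ is not bounded below. Thus $T_u$ does not have closed range. By Proposition \ref{ambient}, $Gr$ contains no shortest curve from $uH^2$ to $H^2$. In $\cS$ there is a minimal geodesic, of length $\pi$.
\end{ejem}

\subsection{Norm inequalities}

The inequality in \cite[Thm. 3.8]{acl} bounds $\|H_\theta\|$ from below for bounded arguments $\theta$ of a unimodular function. Once arguments in $BMO$ are allowed, there is an optimal one, and it satisfies a converse inequality.

\begin{coro}
Let $u$ be unimodular. Among the real functions $\theta\in BMO$ with $e^{i\theta}=u$, there is one that minimizes $\|H_\theta\|$, and the minimum is $\rho(1,u)$. If $T_u$ is invertible, then
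$$
\arccos\gamma(T_u)\le\min_\theta\|H_\theta\|\le\arcosh\big(1/\gamma(T_u)\big),
$$
and both bounds are sharp.
\end{coro}
\begin{proof}
Given such a $\theta$, Nehari's theorem provides $f\in L^\infty$ with $f-i\theta\in H^2$ and $\|f\|_\infty=\|H_\theta\|$. The real part of $f-i\theta$ is bounded, so $e^{f-i\theta}\in G(H^\infty)$. Hence $\rho(1,u)\le\|H_\theta\|$.

Conversely, let $e^f=hu$ with $h\in G(H^\infty)$ and $\|f\|_\infty=\rho(1,u)$. Write $h=e^a$ with $a\in H^2$. Then $f-a=i\theta$, where $\theta$ is real and $e^{i\theta}=u$. We have $\|H_\theta\|=\|H_f\|\le\rho(1,u)$, so $\theta\in BMO$ and it attains the minimum. The inequalities are Theorem \ref{main} $ii)$ rewritten by means of (\ref{gamma}). Sharpness follows from Corollary \ref{range}.
\end{proof}

\section{Shortest curves in $Gr_{res}$}

The restricted Grassmannian $Gr_{res}$ consists of the projections $P$ for which $P-P_+$ is compact. Let $C$ be the algebra of continuous functions on $\T$. We take the following facts from \cite[Sections 2 and 4]{acl}. The projection $P_\varphi$ lies in $Gr_{res}$ exactly when $\varphi$ is invertible in the closed algebra $\hc$. Such a $\varphi$ factors as $hg$, with $h\in G(H^\infty)$ and $g\in G(C)$, and $\ind\varphi$ is the winding number of $g$. The index is a locally constant homomorphism, and it labels the component of $Gr_{res}$ containing $P_\varphi$.

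\begin{lem}\label{branch}
If $g\in\hc$ and $e^g\in G(H^\infty)$, then $g\in H^\infty$.
\end{lem}
\begin{proof}
Write $g=a+c$ with $a\in H^\infty$ and $c\in C$. The function $e^c=e^ge^{-a}$ is invertible in the disk algebra, so it has a logarithm $b$ there. The continuous function $c-b$ takes values in $2\pi i\Z$, and is therefore constant.
\end{proof}

\begin{teo}\label{res}
Let $\varphi,\psi$ be invertible in $\hc$.
\begin{itemize}
\item[i)] If $\ind\varphi\ne\ind\psi$, then $\rho(\varphi,\psi)=\pi$.
\item[ii)] If $\ind\varphi=\ind\psi$, there is $f\in\hc$, unique modulo $H^\infty$, with $e^f\varphi H^2=\psi H^2$, and
$$
\rho(\varphi,\psi)=\min\{\pi,\|H_f\|\}.
$$
The curve $P_{e^{tf}\varphi}$ has length $\|H_f\|$, and is shortest among the continuous curves in $\cS\cap Gr_{res}$ with these endpoints.
\end{itemize}
\end{teo}
\begin{proof}
Suppose $e^g\varphi H^2=\psi H^2$ and $\|g\|_\infty<\pi$. Then $e^g\in\hc$, so $g\in\hc$ by (\ref{log}). It follows that $\ind\psi-\ind\varphi=\ind e^g=0$. This proves $i)$.

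If the indices agree, the factorization above gives $\psi/\varphi=he^f$ with $h\in G(H^\infty)$ and $f\in C$. Uniqueness modulo $H^\infty$ is Lemma \ref{branch}. Every $g$ as in the first paragraph then satisfies $g-f\in H^\infty$, so $\|g\|_\infty\ge\|H_f\|$. Together with Nehari's theorem, this gives the formula for $\rho$.

On each index class, $\rho_0(\varphi,\psi):=\|H_f\|$ satisfies the triangle inequality, and it equals $\rho$ whenever $\rho<\pi$. Hence (\ref{chain}) holds for $\rho_0$, with $\epsilon$ small, along every continuous curve in $\cS\cap Gr_{res}$. Such a curve therefore has length at least $\|H_f\|$. We saw in the proof of Theorem \ref{main} that this is the length of $P_{e^{tf}\varphi}$.
\end{proof}

For a real continuous function $\theta$, \cite[Cor. 3.10]{acl} states that $\|H_\theta\|\ge\arccos\gamma(T_{e^{i\theta}})$. Its converse requires no change of argument.

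\begin{coro}
If $\theta\in C$ is real, then $\gamma(T_{e^{i\theta}})\le1/\cosh\|H_\theta\|$.
\end{coro}
\begin{proof}
The operator $T_{e^{i\theta}}$ is invertible, since its symbol is continuous and has index zero. Let $s=\|P_{e^{i\theta}}-P_+\|<1$. Lemma \ref{gap} gives $1+k=he^{i\theta}$ with $h\in G(H^\infty)$ and $\|k\|_\infty\le s$. By Lemma \ref{runge}, $\Log(1+k)\in\hc$. By Lemma \ref{branch}, it differs from $i\theta$ by an element of $H^\infty$. Lemma \ref{upper} now gives $\|H_\theta\|\le\artanh s$, and (\ref{gamma}) finishes the proof.
\end{proof}

\section{Invariant subspaces of $H^2$}

Let $\cI=\{P_\theta:\theta\text{ inner}\}$. It is norm closed, being the set of nonzero invariant subspaces of $H^2$. Write $d_\cI$ for the infimum of the lengths of curves in $\cI$. A geodesic of $\cS$ with endpoints in $\cI$ may leave $\cI$, so Theorem \ref{main} does not give shortest curves here. The difficulty is that a weak limit of inner functions need not be inner. The next lemma rules this out along curves of bounded length.

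\begin{lem}\label{compact}
Let $\theta_n,\eta_n,\theta$ be inner functions with $\theta_n\to\theta$ in $L^2$ and $\|P_{\theta_n}-P_{\eta_n}\|\le s<1$. Then a subsequence of $(\eta_n)$ converges in $L^2$ to an inner function.
\end{lem}
\begin{proof}
Put $u_n=\eta_n\ov{\theta_n}$. By Lemma \ref{gap} and (\ref{gamma}), $T_{u_n}$ is invertible and $\|T_{u_n}^{-1}\|\le(1-s^2)^{-1/2}$. Let $h_n=T_{u_n}^{-1}1$. Then $u_nh_n=\ov{g_n}$, where $g_n\in H^2$, $g_n(0)=1$ and $\|g_n\|_2=\|h_n\|_2\le(1-s^2)^{-1/2}$. This identity and its complex conjugate can be written as
$$
\eta_nh_n=\theta_n\ov{g_n},\qquad\eta_ng_n=\theta_n\ov{h_n}.
$$
Pass to a subsequence along which $\eta_n$, $h_n$, $g_n$ converge weakly in $H^2$ to $\eta$, $h$, $g$. The left sides are bounded in $H^2$ and converge pointwise in $\D$, so they converge weakly to $\eta h$ and $\eta g$. The operators $M_{\ov{\theta_n}}$ converge strongly to $M_{\ov\theta}$, so the right sides converge weakly to $\theta\ov g$ and $\theta\ov h$. Hence
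$$
\eta h=\theta\ov g,\qquad\eta g=\theta\ov h,
$$
and $|g|=|\eta||h|=|\eta|^2|g|$ on $\T$. Since $g(0)=1$, we have $g\ne0$ a.e., so $\eta$ is inner. Finally, $\|\eta_n\|_2=\|\eta\|_2$, so the weak convergence is strong.
\end{proof}

\begin{teo}\label{inner}
For inner functions $\varphi,\psi$, the following conditions are equivalent.
\begin{itemize}
\item[i)] $P_\varphi$ and $P_\psi$ lie in the same connected component of $\cI$.
\item[ii)] There are inner functions $\varphi=\theta_0,\theta_1,\dots,\theta_m=\psi$ such that every $T_{\theta_{j-1}\ov{\theta_j}}$ is invertible.
\item[iii)] There is a curve of finite minimal length in $\cI$ from $P_\varphi$ to $P_\psi$.
\end{itemize}
If $s=\|P_\varphi-P_\psi\|<1$, then $d_\cI(P_\varphi,P_\psi)\le\artanh s$.
\end{teo}
\begin{proof}
We start with the last assertion. Write $1+k=h\psi/\varphi$ as in Lemma \ref{gap} $ii)$. The functions
$$
g_t=(1+tk)\varphi=(1-t)\varphi+th\psi,\qquad t\in[0,1],
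$$
belong to $H^\infty\cap G(L^\infty)$, so $P_{g_t}\in\cI$. By Theorem \ref{main} $ii)$ and Lemma \ref{upper},
$$
\|P_{g_a}-P_{g_b}\|\le\rho(g_a,g_b)\le\artanh(bs)-\artanh(as),\qquad a\le b.
$$
This curve joins $P_\varphi$ to $P_\psi$ and has length at most $\artanh s$.

Condition $ii)$ defines an equivalence relation on $\cI$ whose classes are open, by Lemma \ref{gap}. So $i)$ implies $ii)$. Clearly $iii)$ implies $i)$.

Assume $ii)$. By the first paragraph, $\ell=d_\cI(P_\varphi,P_\psi)$ is finite. Choose curves $\alpha_n:[0,1]\to\cI$ from $P_\varphi$ to $P_\psi$, of constant speed $\ell_n\to\ell$, and an integer $N\ge2\sup_n\ell_n$. Write $\alpha_n(t)=P_{\theta_{n,t}}$ with $\theta_{n,t}$ inner and $\theta_{n,0}=\varphi$. For $j/N\le t\le(j+1)/N$ we have $\|\alpha_n(t)-\alpha_n(j/N)\|\le1/2$.

Apply Lemma \ref{compact} successively at $t=1/N,2/N,\dots,1$, and then at each rational $t$. A diagonal subsequence has the property that, for every rational $t$, the functions $\theta_{n,t}$ converge in $L^2$ to an inner function $\theta_t$. Then $\alpha_n(t)=M_{\theta_{n,t}}P_+M_{\theta_{n,t}}^*$ converges strongly to $\alpha(t):=P_{\theta_t}$. The norm is lower semicontinuous under strong limits, so
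$$
\|\alpha(t)-\alpha(t')\|\le\ell\,|t-t'|
$$
for rational $t,t'$. Since $\cI$ is closed, $\alpha$ extends to an $\ell$-Lipschitz curve in $\cI$ from $P_\varphi$ to $P_\psi$. Its length is $\ell$.
\end{proof}

\subsection{Examples}

To exhibit shortest curves in $\cI$, we use a lower bound of Schwarz--Pick type.

\begin{lem}\label{pick}
If $\varphi,\psi$ are nonconstant inner functions and $\zeta\in\D$, then
$$
\big|\artanh|\varphi(\zeta)|-\artanh|\psi(\zeta)|\big|\le d_\cI(P_\varphi,P_\psi).
$$
\end{lem}
\begin{proof}
Consider first any two inner functions with $s=\|P_\varphi-P_\psi\|\le1/2$, normalized so that $a=\varphi(\zeta)\ge0$. Write $h\psi=(1+k)\varphi$ with $h\in G(H^\infty)$ and $\|k\|_\infty\le s$. Then $\varphi k\in H^\infty$. Let $\omega$ be harmonic measure at $\zeta$. We have
$$
h(\zeta)\psi(\zeta)=a+\int\varphi k\,d\omega,\qquad\log|h(\zeta)|=\int\log|1+k|\,d\omega.
$$
Therefore, with an absolute constant in the error term,
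$$
|\psi(\zeta)|=\Big|a+\int(\varphi-a)k\,d\omega\Big|+O(s^2).
$$
Now $|1-a\varphi|^2=(1-a\ov\varphi)-a(\varphi-a)$, and the analytic function $\varphi k(\varphi-a)$ vanishes at $\zeta$. Hence
$$
\Big|\int(\varphi-a)k\,d\omega\Big|=\Big|\int\varphi k\,|1-a\varphi|^2d\omega\Big|\le s(1-a^2).
$$
Let $P_{\theta_t}$ be a rectifiable curve in $\cI$, parametrized by arc length. The estimate just proved shows that $a(t)=|\theta_t(\zeta)|$ is Lipschitz and that $|a'|\le1-a^2$ a.e. Integration gives the result.
\end{proof}

\begin{ejem}
Let $\theta$ be a nonconstant inner function, and let $\theta_c=(\theta-c)/(1-\ov c\theta)$, $c\in\D$, be its Frostman shifts. We have $(1-\ov c\theta)\theta_c/\theta=1-c\ov\theta$, and $\theta$ is the shift of $\theta_c$ by $-c$. So Lemma \ref{gap} gives $\|P_\theta-P_{\theta_c}\|\le|c|$. Apply Lemma \ref{pick} at points $\zeta_n$ with $\theta(\zeta_n)\to0$. With Theorem \ref{inner}, we obtain
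$$
\|P_\theta-P_{\theta_c}\|=|c|,\qquad d_\cI(P_\theta,P_{\theta_c})=\artanh|c|.
$$
Thus the bound in Theorem \ref{inner} is sharp. Since a shift of $\theta_c$ is a unimodular multiple of a shift of $\theta$, the map $c\mapsto P_{\theta_c}$ embeds the hyperbolic disk, with metric $|dc|/(1-|c|^2)$, isometrically in $\cI$. It takes hyperbolic segments to shortest curves. In particular, every component of $\cI$ other than $\{P_+\}$ has infinite diameter, whereas $\cS$ has diameter $\pi$.
\end{ejem}

\begin{ejem}
Nicolau and Su\'arez \cite{ns} proved that every inner function $\theta$ can be connected, within the set of products of an inner function and an element of $G(H^\infty)$, to such a product $bh$ in which $b$ is a finite product of interpolating Blaschke products. The map $g\mapsto P_g$ is continuous by Lemma \ref{gap}. By Theorem \ref{inner}, $\theta H^2$ is then joined to $bH^2$ by a shortest curve of invariant subspaces of $H^2$.
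\end{ejem}

\end{document}
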